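\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\Sigma}
\def\G{\Gamma}
\def\e{\epsilon}
\def\g{\gamma}
\def\d{\delta}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\Ha{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Quasisymmetric Spheres over Domains in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vellis and Wu determined the planar Jordan domains over which all double-dome surfaces are quasisymmetric to $\mathbb S^2$. We solve the same problem for bounded domains $\Omega\subset\R^n$, $n\neq4$, for quasisymmetric and for bi-Lipschitz maps. Over a Jordan domain, all double domes are quasisymmetric to $\mathbb S^n$ exactly when $\dist(\cdot,\partial\Omega)$ has slope bounded below near $\partial\Omega$ and $\partial\Omega\times[0,1]$ embeds quasisymmetrically in $\R^n$. For $n\ge3$, unlike in the plane, this forces neither the level sets of the distance to be uniform bi-Lipschitz spheres nor the domes to be bi-Lipschitz spheres.
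\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A metric space is a \emph{quasisymmetric sphere}, or a \emph{bi-Lipschitz sphere}, if it admits a homeomorphism of that kind onto $\mathbb S^n$. Quasisymmetric spheres are well understood for $n=1$ \cite{TV1}. For $n=2$, Bonk and Kleiner \cite{BK} proved that every Ahlfors $2$-regular, linearly locally connected $2$-sphere is one. Semmes \cite{Se3} showed that the corresponding statement fails for $n=3$.

Let $\Omega$ be a bounded domain in $\R^n$, $n\geq 2$. Throughout, $I=[0,1]$ and
\[\G=\partial\Omega,\qquad d(x)=\dist(x,\G),\qquad \g_\e=\{x\in\overline\Omega\colon d(x)=\e\}.\]
Let $\F$ be the class of homeomorphisms $\varphi$ of $[0,\infty)$ that are Lipschitz on $[r,\infty)$ for each $r>0$ and satisfy $\liminf_{t\to0}\varphi(t)/t>0$. The \emph{double dome} over $\Omega$ with gauge $\varphi\in\F$ is
\[\S(\Omega,\varphi)=\{(x,s)\in\R^{n+1}\colon x\in\overline\Omega,\ s=\pm\varphi(d(x))\}.\]

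For a planar Jordan domain, Vellis and Wu \cite[Theorem 1.2]{VW} proved that all these surfaces are quasisymmetric spheres if and only if the level sets $\g_\e$ are uniform chord-arc curves for small $\e$. Vellis \cite{Ve} then settled the case of a single gauge $t^\alpha$. Both papers obtain their parametrizations from the Bonk--Kleiner theorem, and so are confined to $n=2$. Our aim is to extend the theorem of Vellis and Wu to higher dimensions.

We call $\Omega$ a \emph{Jordan domain} if the pair $(\overline\Omega,\Omega)$ is homeomorphic to $(\overline{\mathbb B^n},\mathbb B^n)$. We say that $\Omega$ has the \emph{slope property} if there are $\mu,\e_0>0$ such that
\begin{equation}\label{eq:slope}
\limsup_{y\to x}\frac{d(y)-d(x)}{|y-x|}\geq\mu\qquad\text{for all }x\in\Omega\text{ with }d(x)<\e_0.
\end{equation}
In the language of \cite{CCL}, the complement of $\Omega$ has positive $\mu$-reach. The main theorem reads as follows.

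\begin{thm}\label{thm:main}
Let $\Omega$ be a Jordan domain in $\R^n$, $n\neq4$. Then $\S(\Omega,\varphi)$ is a quasisymmetric sphere for every $\varphi\in\F$ if and only if $\Omega$ has the slope property and $\G\times I$ has a quasisymmetric embedding in $\R^n$.

The same holds with ``bi-Lipschitz'' in place of ``quasisymmetric''.
\end{thm}

For $n=2$, the embedding condition is the chord-arc condition on $\G$, by a theorem of V\"ais\"al\"a \cite{Va2}. In general it is a local condition on the metric space $\G$; see Remark \ref{rem:local}. It holds whenever $\G$ is a Lipschitz manifold, and then the slope property alone decides the matter.

The topological hypothesis on $\Omega$ can be removed if the embedding condition is imposed on the level sets.

\begin{thm}\label{thm:general}
Let $\Omega$ be any bounded domain in $\R^n$, $n\neq4$. Then $\S(\Omega,\varphi)$ is a quasisymmetric sphere for every $\varphi\in\F$ if and only if
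\begin{enumerate}
\item $\S(\Omega,t)$ is homeomorphic to $\mathbb S^n$,
\item $\Omega$ has the slope property, and
\item the cylinders $\g_\e\times I$ have uniformly quasisymmetric embeddings in $\R^n$ for all small $\e>0$.
\end{enumerate}
The same holds with ``bi-Lipschitz'' in place of ``quasisymmetric''.
\end{thm}

\begin{cor}\label{cor:levels}
For a Jordan domain in $\R^n$, $n\neq4$, each of the following statements implies the next.
\begin{enumerate}
\item[(a)] The sets $\g_\e$ are uniformly bi-Lipschitz to $\mathbb S^{n-1}$ for small $\e>0$.
\item[(b)] $\S(\Omega,\varphi)$ is a bi-Lipschitz sphere for every $\varphi\in\F$.
\item[(c)] $\S(\Omega,\varphi)$ is a quasisymmetric sphere for every $\varphi\in\F$.
\item[(d)] The sets $\g_\e$ are uniformly Ahlfors $(n-1)$-regular for small $\e\geq0$.
\end{enumerate}
\end{cor}

Chord-arc curves are the bi-Lipschitz circles, so the theorem of Vellis and Wu states that (a) and (c) are equivalent when $n=2$. Its word-for-word extension is false.

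\begin{thm}\label{thm:example}
For each $n\geq3$, $n\neq4$, there is a Jordan domain in $\R^n$ that satisfies {\rm(c)} but not {\rm(b)}, and hence not {\rm(a)}.
\end{thm}

This example uses two recent preprints \cite{HB,HBL} on chord-arc hypersurfaces. No other result of this paper depends on them.

Two questions are left open. The necessity in Theorems \ref{thm:main} and \ref{thm:general} is proved for all $n$, but we do not know whether the sufficiency holds for $n=4$. We also do not know whether, for $n=3$, the embedding condition in Theorem \ref{thm:main} may be replaced by the Ahlfors $2$-regularity and linear local connectivity of $\G$.

\medskip

In Section \ref{sec:levels} we construct a flow that carries the level sets onto $\G$ by a cell-like map. The necessity of the embedding conditions is proved in Section \ref{sec:cylinders}. Section \ref{sec:finite} contains an approximation result, which takes the place of the Bonk--Kleiner theorem. Theorems \ref{thm:main} and \ref{thm:general} and Corollary \ref{cor:levels} are proved in Section \ref{sec:spheres}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

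\section{Preliminaries}\label{sec:prelim}

All sets carry the Euclidean metric, and $B(x,r)$ denotes an open ball in the space at hand. We write $u\lesssim v$ if $u\le Cv$, and $u\simeq v$ if $u\lesssim v\lesssim u$.

Given a homeomorphism $\eta$ of $[0,\infty)$, an embedding $f$ is \emph{$\eta$-quasisymmetric} if $|x-y|\le t|x-z|$ implies $|f(x)-f(y)|\le\eta(t)|f(x)-f(z)|$. The following facts on maps between subsets of Euclidean spaces are standard; see \cite{TV1} and \cite[Chapters 10, 11]{He}.
\begin{enumerate}
\item[(Q1)] A quasisymmetric embedding of a connected set is $\eta_j$-quasisymmetric for all large $j$, where $\eta_j(t)=j\max\{t^j,t^{1/j}\}$.
\item[(Q2)] An embedding $f$ of a connected set is quasisymmetric if $|x-y|\le|x-z|$ implies $|f(x)-f(y)|\lesssim|f(x)-f(z)|$.
\item[(Q3)] A locally quasisymmetric embedding of a compact set is quasisymmetric.
\item[(Q4)] Let compact sets $X_j$ converge in the Hausdorff metric to a set $X$ with more than one point, and let $f_j\colon X_j\to\R^n$ be $\eta$-quasisymmetric. After normalization by similarities, a subsequence of $(f_j)$ converges to an $\eta$-quasisymmetric embedding of $X$, in the sense of Hausdorff convergence of graphs.
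\end{enumerate}
The bi-Lipschitz analogues of (Q3) and (Q4) hold as well.

Manifolds have no boundary. Suppose that $X$ is compact, $X\times\R$ is an $n$-manifold, $J$ is a compact interval, and $f\colon X\times J\to\R^n$ is $\eta$-quasisymmetric. If $\overline B(z,r)$ does not meet $X\times\partial J$, then for every $z'\neq z$
\begin{equation}\label{eq:ball}
B\Big(f(z),\frac{|f(z')-f(z)|}{\eta(|z'-z|/r)}\Big)\subset f(B(z,r)).
\end{equation}
Indeed, the set on the right is open by invariance of domain, and its boundary points are images of points at distance $r$ from $z$.

The complementary components of a quasisymmetric sphere of codimension one are uniform domains. We need only the following consequence.

\begin{thm}[{\cite{Va1}, \cite{Ma}}]\label{thm:cork}
Let $S\subset\R^{m+1}$ be an $\eta$-quasisymmetric image of $\mathbb S^m$, and let $D$ be the bounded component of its complement. There is $c=c(\eta,m)>0$ such that $D\cap B(y,r)$ contains a ball of radius $cr$ whenever $y\in S$ and $0<r<\diam S$.
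\end{thm}

We abbreviate ``locally bi-Lipschitz'' by LIP and ``locally quasisymmetric'' by LQS. A \emph{LIP $n$-manifold} is a separable metric space covered by open sets that are LIP homeomorphic to open sets of $\R^n$; \emph{LQS manifolds} are defined likewise. The next theorem is due to Sullivan.

\begin{thm}[{\cite{Su}, \cite[Section 4]{TV2}}]\label{thm:sullivan}
Let $n\neq4$.
\begin{enumerate}
\item Homeomorphic LIP $n$-manifolds are LIP homeomorphic, and homeomorphic LQS $n$-manifolds are LQS homeomorphic.
\item A homeomorphism between LIP $n$-manifolds that is LIP near a closed set $K$ is a uniform limit of LIP homeomorphisms that agree with it on $K$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:local}
Let $\Omega$ be a Jordan domain and $n\ne4$. Then $\G\times\R$ is homeomorphic to $\R^n\setminus\{0\}$. By Theorem \ref{thm:sullivan} and {\rm(Q3)}, $\G\times I$ has a quasisymmetric (bi-Lipschitz) embedding in $\R^n$ if and only if $\G\times\R$ is an LQS (LIP) manifold.
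\end{rem}

We also use two topological results. The first is a standard consequence of the deformation theorem of Edwards and Kirby.

\begin{thm}[{\cite[Theorem 5.1]{EK}}]\label{thm:EK}
Let $O\subset\R^n$ be open, $K\subset O$ compact and $\xi>0$. There is $\xi'>0$ such that every embedding $e\colon O\to\R^n$ with $|e-\id|\le\xi'$ agrees on $K$ with a homeomorphism $E$ of $\R^n$ satisfying $|E-\id|\le\xi$.
\end{thm}

A proper continuous surjection is \emph{cell-like} if each fiber is contractible in each of its neighborhoods. The second result is due to Youngs for $n=2$, to Armentrout for $n=3$, and to Siebenmann for $n\geq5$.

\begin{thm}[{\cite{Si}}]\label{thm:CE}
Let $n\neq4$, let $M$ be homeomorphic to an open subset of $\R^n$, and let $\pi$ be a cell-like map of $M$ onto a metric $n$-manifold $M'$. For every continuous $\xi\colon M\to(0,\infty)$ there is a homeomorphism $h\colon M\to M'$ with $\dist(h(y),\pi(y))\le\xi(y)$ for all $y\in M$.
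\end{thm}

\section{Level sets and the slope property}\label{sec:levels}

The function $d$ decreases at unit rate along the segment from a point of $\Omega$ to a nearest point of $\G$. It follows that
\begin{equation}\label{eq:gain}
d(y)\geq t+r\quad\text{if } d>t\geq0\text{ on }B(y,r)\subset\Omega.
\end{equation}
Together with compactness, it also follows that in the Hausdorff metric
\begin{equation}\label{eq:hausdorff}
\g_t\to\G\ \text{ as }t\downarrow0,\qquad \g_t\to\g_\e\ \text{ as }t\uparrow\e\le\max\nolimits_{\Omega} d.
\end{equation}

\subsection{Sufficient conditions for the slope property}

\begin{lem}\label{lem:slope}
The domain $\Omega$ has the slope property in each of the following cases.
\begin{enumerate}
\item $\S(\Omega,\sqrt t\,)$ is a quasisymmetric sphere.
\item $\Omega$ is a Jordan domain and the sets $\g_\e$ are uniformly quasisymmetric to $\mathbb S^{n-1}$ for small $\e>0$.
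\end{enumerate}
\end{lem}

\begin{proof}
(1) The dome bounds $D=\{(x,s)\colon x\in\Omega,\ s^2<d(x)\}$. Let $x\in\Omega$ and $0<r<\sqrt{d(x)}$. By Theorem \ref{thm:cork}, the set $D\cap B((x,\sqrt{d(x)}),r)$ contains a ball of radius $cr$, with center $(y,s)$ say. By \eqref{eq:gain},
\[d(y)\geq s^2+cr\geq d(x)-2r\sqrt{d(x)}+cr.\]
Since $|y-x|<r$ and $r$ is arbitrarily small, \eqref{eq:slope} holds with $\mu=c/2$ and $\e_0=c^2/16$.

(2) The open $\e$-neighborhood of $\R^n\setminus\Omega$ is connected and unbounded, and it does not meet $\g_\e$. Hence the domain $D$ bounded by $\g_\e$ lies in $\{y\in\Omega\colon d(y)>\e\}$. For $x\in\g_\e$ and small $r$, Theorem \ref{thm:cork} and \eqref{eq:gain} give $y\in B(x,r)$ with $d(y)\geq\e+cr$.
\end{proof}

\subsection{A flow across the level sets}
For the rest of this section we assume \eqref{eq:slope}, and we put $a=\e_0/4$ and $N=\{x\in\Omega\colon d(x)<2a\}$. The next lemma is a quantitative form of the gradient-like field of Grove and Shiohama \cite{GS}. It is important that it covers points of $\G$ that are only almost nearest.

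\begin{lem}\label{lem:field}
There are $\kappa\in(0,1)$ and a smooth vector field $V$ on $N$ such that $|V|\le1$, $|DV|\lesssim1/d$, and
\begin{equation}\label{eq:field}
\langle V(x),x-p\rangle\geq\kappa\, d(x)\quad\text{if }p\in\G\text{ and }|x-p|\le(1+\kappa)d(x).
\end{equation}
\end{lem}

\begin{proof}
Fix $x_0\in N$, rescale so that $d(x_0)=1$, and put $r=\mu/4\le1/4$. By \eqref{eq:slope}, the function $d(y)-\frac\mu2|y-x_0|$ has no local maximum in $B(x_0,r)$. Hence there is a unit vector $v$ with $d(x_0+rv)\geq1+2r^2$. For $p\in\G$ this gives
\[1+4r^2\le|x_0+rv-p|^2=|x_0-p|^2+2r\langle v,x_0-p\rangle+r^2.\]
So $\langle v,x_0-p\rangle\geq r$ whenever $|x_0-p|^2\le1+r^2$. With $\kappa=r^2/20$, the constant field $v$ therefore satisfies \eqref{eq:field} in $B(x_0,\kappa d(x_0))$. Condition \eqref{eq:field} is convex in $V(x)$, so a Whitney partition of unity subordinate to these balls yields $V$.
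\end{proof}

Along a trajectory of $V$, the Lipschitz function $d$ increases at a rate of at least $\kappa$. Indeed, where its derivative exists it equals the derivative of the distance to any nearest point of $\G$, because the latter function touches $d$ from above.

Thus the trajectory through $x\in N$ meets each $\g_t$, $0<t<2a$, in exactly one point $P_t(x)$, and it converges backwards to a point $P_0(x)\in\G$. We have
\begin{equation}\label{eq:P}
|P_t(x)-x|\le|t-d(x)|/\kappa,
\end{equation}
and $P_t(x)$ is continuous in $(x,t)\in N\times[0,2a)$. The maps $P_t\colon\g_a\to\g_t$ are homeomorphisms for $t>0$, and $(x,t)\mapsto P_t(x)$ is a homeomorphism of $\g_a\times(0,2a)$ onto $N$. In particular, $\g_t\times\R$ is an $n$-manifold for $0<t<2a$.

\begin{lem}\label{lem:CE}
Suppose that $\Omega$ has the slope property, and that either $\Omega$ is a Jordan domain or condition {\rm(3)} of Theorem \ref{thm:general} holds. Then $\G\times\R$ is an $n$-manifold and $P_0\colon\g_a\to\G$ is cell-like.
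\end{lem}

\begin{proof}
The first claim is clear for a Jordan domain. Under (3), let $f_\e\colon\g_\e\times I\to\R^n$ be $\eta$-quasisymmetric. By (Q4) and \eqref{eq:hausdorff}, a normalized sequence of these maps converges to an embedding $f$ of $\G\times I$. Passing to the limit in \eqref{eq:ball}, we see that $f(\G\times(0,1))$ is open. So $\G\times\R$ is an $n$-manifold in this case too.

By \eqref{eq:hausdorff} and \eqref{eq:P}, $P_0(\g_a)=\G$. Fix $p\in\G$ and let $E\subset\g_a$ be the fiber over $p$. Then $P_\e(E)\subset\overline B(p,\e/\kappa)$ and $P_aP_\e=\id$ on $E$. Moreover, $P_a$ maps $\Omega\cap B(p,r)$ into $\g_a\cap P_0^{-1}(B(p,r+r/\kappa))$, and for small $r$ this set lies in any given neighborhood of $E$. It is therefore enough to show, for each $r>0$, that $P_\e(E)$ is contractible in $\Omega\cap B(p,r)$ when $\e$ is small.

For a Jordan domain this holds because $p$ has arbitrarily small neighborhoods in $\overline\Omega$ that meet $\Omega$ in contractible sets. Under (3), let $E_\e=P_\e(E)\times\{1/2\}$, fix $z\in E_\e$, and choose $C$ with $\eta(2/(\kappa C))<1$. By \eqref{eq:ball}, the segments from $f_\e(z)$ to the points of $f_\e(E_\e)$ lie in $f_\e(B(z,C\e))$. So $E_\e$ is contractible in $B(z,C\e)$, and we project this contraction to $\g_\e$.
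\end{proof}

\section{Cylinders over the level sets}\label{sec:cylinders}

In this section $n\geq2$ is arbitrary. As in \cite[Section 6.3]{VW}, we test the domain with a gauge adapted to it.

\begin{prop}\label{prop:necessity}
Suppose that $\S(\Omega,\varphi)$ is a quasisymmetric (bi-Lipschitz) sphere for every $\varphi\in\F$. Then the cylinders $\g_\e\times I$ have uniformly quasisymmetric (bi-Lipschitz) embeddings in $\R^n$ for all small $\e\geq0$.
\end{prop}

\begin{proof}
We treat the quasisymmetric case; for the other, replace ``$\eta_j$-quasisymmetric'' by ``$j$-bi-Lipschitz''. By (Q4) and \eqref{eq:hausdorff} it is enough to consider $\e>0$.

Suppose that the claim fails, and let $h_j=4^{-j}$. For each $j$ there are then arbitrarily small $t_j>0$ such that $\g_{t_j}\times[h_j,2h_j]$ has no $\eta_j$-quasisymmetric embedding in $\R^n$. By (Q4), neither does any compact set close enough to this cylinder. By \eqref{eq:hausdorff}, this applies to
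\[S_j=\bigcup_{t_j'\le t\le t_j}\g_t\times\{\varphi(t)\},\]
if $t_j'<t_j$ is close to $t_j$ and $\varphi$ is the increasing affine map of $[t_j',t_j]$ onto $[h_j,2h_j]$. Make these choices inductively, with $t_{j+1}<t_j'<t_j\le h_j$. Extend $\varphi$ affinely to the gaps and with slope one to $[t_1,\infty)$, and put $\varphi(0)=0$. Then $\varphi(t)\geq t$ and $\varphi\in\F$.

The closed upper half of the quasisymmetric sphere $\S(\Omega,\varphi)$ embeds quasisymmetrically in $\R^n$ by stereographic projection. It contains every $S_j$, which contradicts (Q1).
\end{proof}

The next lemma uses V\"ais\"al\"a's length-area method; see \cite{Va2} and \cite{AV}.

\begin{lem}\label{lem:regular}
Let $X$ be compact, let $X\times\R$ be an $n$-manifold, and let $f\colon X\times I\to\R^n$ be $\eta$-quasisymmetric. Then $\Ha^{n-1}(B(x,r))\simeq r^{n-1}$ for $x\in X$ and $0<r\le1/10$, with constants depending only on $\eta$ and $n$.
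\end{lem}

\begin{proof}
Let $z=(x,\frac12)$ and $D=|f(x,\frac12+r)-f(z)|$. Given an integer $m\geq1$, let $x_1,\dots,x_q$ be a maximal $r/m$-separated set in $B(x,r)$. Put $z_{i,j}=(x_i,\frac12+jr/m)$, and $b_{ij}=|f(z_{i,j+1})-f(z_{i,j})|$ for $0\le j<m$. The balls $B(z_{i,j},r/(2m))$ are disjoint. Their images lie in a ball of radius $\lesssim D$ and, by \eqref{eq:ball}, contain balls of radii $\gtrsim b_{ij}$. Hence $\sum b_{ij}^n\lesssim D^n$. On the other hand, $\sum_jb_{ij}\geq|f(z_{i,m})-f(z_{i,0})|\gtrsim D$ for each $i$. H\"older's inequality gives $q\lesssim m^{n-1}$, and the upper bound follows as $m\to\infty$.

By \eqref{eq:ball}, $f(B(z,r))$ contains a closed cube of side $\simeq D$. The preimages of its opposite faces are at distance $\gtrsim r$ from each other. The distance functions to the preimages of $n$ mutually adjacent faces form a $\sqrt n$-Lipschitz map $B(z,r)\to\R^n$. By the Poincar\'e--Miranda theorem, its image contains a cube of side $\gtrsim r$. Thus $r^n\lesssim\Ha^n(B(z,r))\lesssim r\,\Ha^{n-1}(B(x,r))$.
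\end{proof}

\section{Lipschitz approximation with finitely many models}\label{sec:finite}

Theorem \ref{thm:sullivan} provides no bounds. To obtain them we arrange that it is applied in only finitely many situations, up to similarity. This device comes from Carleson \cite{Ca} and from Tukia and V\"ais\"al\"a \cite{TV2,TV3}. In our version, the given map need not have a modulus of continuity that is uniform in the cubes; it is controlled at one scale only.

For a closed dyadic cube $Q\subset\R^n$ of side $\ell(Q)$, let $\sigma Q$ be the \emph{open} concentric cube of side $\sigma\ell(Q)$. Let $\alpha_Q$ be the composition of a translation and a dilation that maps $Q$ onto $Q_0=[0,1]^n$. Two cubes are \emph{neighbors} if $5Q\cap5Q'\neq\emptyset$. A family $\Q$ of dyadic cubes with disjoint interiors is \emph{admissible} if $\ell(Q')\le4\ell(Q)$ for all neighbors $Q,Q'\in\Q$.

\begin{prop}\label{prop:finite}
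For $n\neq4$ there is $\xi=\xi(n)>0$ with the following property. Let $U\subset\R^{n+1}$ be a LIP $n$-manifold, $g\colon U\to\R^n$ a topological embedding, and $\Q$ an admissible family with $5Q\subset g(U)$ for all $Q\in\Q$. Suppose that to each $Q\in\Q$ are assigned a similarity $\beta_Q$ of $\R^{n+1}$ and a bounded set $U_Q$, with $g^{-1}(5Q)\subset U_Q\subset U$, so that
\begin{enumerate}
\item[(i)] there are only finitely many different sets $\beta_Q(U_Q)$, and only finitely many different maps $\beta_Q\beta_{Q'}^{-1}$ with $Q,Q'$ neighbors;
\item[(ii)] $|g(y)-g(y')|\le\xi\ell(Q)$ whenever $y,y'\in U_Q$, $g(y)\in5Q$ and $|\beta_Q(y)-\beta_Q(y')|\le1$.
\end{enumerate}
Then there is a LIP embedding $k$ of an open neighborhood of $\bigcup\Q$ into $U$ such that $k(Q)\subset U_Q$ for all $Q\in\Q$, and there are only finitely many different maps $\beta_Qk\alpha_Q^{-1}|Q_0$.
\end{prop}

\begin{proof}
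Color $\Q$ with the colors $1,\dots,m$, where $m=m(n)$, so that distinct neighbors have different colors. Let $\sigma_i=1+2^{-i}$, and let $W_i$ be the union of the sets $\sigma_iQ$ over the cubes of color at most $i$. Thus $W_0=\emptyset$. We find numbers $0<\xi_0\le\dots\le\xi_m=1/100$, depending only on $n$, and LIP embeddings $k_i\colon W_i\to U$ such that, for the cubes $Q$ of color at most $i$,
\begin{enumerate}
\item[(a$_i$)] $|gk_i-\id|\le\xi_i\ell(Q)$ on $\sigma_iQ$;
\item[(b$_i$)] there are only finitely many different maps $\beta_Qk_i\alpha_Q^{-1}|\sigma_iQ_0$.
\end{enumerate}
Then $k=k_m$ is the required map.

\emph{Step 1: the constants.} Let $\sigma_i'=(\sigma_i+\sigma_{i-1})/2$. For $Q$ of color $i$ put
\[O_Q=5Q\cap W_{i-1},\qquad K_Q=\overline{4Q}\cap\bigcup\overline{\sigma_i'Q'},\qquad K_Q'=3Q\cap\bigcup\overline{\sigma_iQ'},\]
where $Q'$ runs over the neighbors of $Q$ of color less than $i$. The pairs $(\alpha_QO_Q,\alpha_QK_Q)$ belong to a finite list that depends only on $n$. Given $\xi_i$, Theorem \ref{thm:EK} thus provides $\xi_{i-1}\le\xi_i$ such that every embedding $e\colon O_Q\to\R^n$ with $|e-\id|\le4\xi_{i-1}\ell(Q)$ agrees on $K_Q$ with a homeomorphism $E$ of $\R^n$ satisfying $|E-\id|\le\xi_i\ell(Q)/4$. This determines $\xi_{m-1},\dots,\xi_0$. We set $\xi=\xi_0/6$.

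\emph{Step 2: extension to one cube.} Suppose that $k_{i-1}$ has been constructed, and let $Q$ have color $i$. By (a$_{i-1}$), Step 1 applies to $e=gk_{i-1}$. The map $g^{-1}E$ is a homeomorphism of $3Q$ onto a relatively compact open subset of $U$, and it equals $k_{i-1}$ near the relatively closed set $K_Q'$. Theorem \ref{thm:sullivan}(2) gives a LIP embedding $\tilde k_Q\colon3Q\to U_Q$ with
\[\tilde k_Q=k_{i-1}\text{ on }K_Q',\qquad|g\tilde k_Q-\id|\le\xi_i\ell(Q)/2.\]

\emph{Step 3: copying.} Fix a finite $1$-net in each of the finitely many sets $\beta_Q(U_Q)$. Fix also a partition of $\R^n$ into the complement of $5Q_0$ and finitely many sets of diameter at most $\xi$. Write $g_Q=\alpha_Qg\beta_Q^{-1}$. The \emph{type} of a cube $Q$ of color $i$ consists of
\begin{itemize}
\item the set $\beta_Q(U_Q)$,
\item the set $\alpha_Q(K_Q')$ and the restriction of $\beta_Qk_{i-1}\alpha_Q^{-1}$ to it,
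\item for each point of the net, the member of the partition that contains its image under $g_Q$.
\end{itemize}
By (i) and (b$_{i-1}$) there are finitely many types. Choose one cube $Q^*$ of each type, and for all $Q$ of that type define
\[k_Q=\beta_Q^{-1}\beta_{Q^*}\tilde k_{Q^*}\alpha_{Q^*}^{-1}\alpha_Q\colon3Q\to U_Q.\]
This is a LIP embedding that equals $k_{i-1}$ on $K_Q'$.

Let $w\in3Q_0$ and $y=\beta_Qk_Q\alpha_Q^{-1}(w)$, and let $y'$ be a point of the net with $|y-y'|\le1$. Then $|g_{Q^*}(y)-w|\le\xi_i/2$. By (ii), $g_{Q^*}(y')$ is within $\xi$ of $g_{Q^*}(y)$, so it lies in $5Q_0$. Since the types agree, $g_Q(y')$ also lies in $5Q_0$ and is within $\xi$ of $g_{Q^*}(y')$. By (ii) again, $g_Q(y)$ is within $\xi$ of $g_Q(y')$. Hence
\[|g_Q(y)-w|\le\xi_i/2+3\xi\le\xi_i.\]

\emph{Step 4: gluing.} Let $k_i=k_Q$ on $\sigma_iQ$ if $Q$ has color $i$, and $k_i=k_{i-1}$ on $\sigma_iQ$ if $Q$ has a smaller color. Then $k_i$ is well defined, LIP and open, and it satisfies (a$_i$) and (b$_i$). For $Q$ of color $i$ it equals $k_Q$ on $W_i\cap3Q$.

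Suppose that $k_i(w)=k_i(w')$, where $w\in\sigma_iQ$ and $w'\in\sigma_iQ'$. If both cubes have color less than $i$, then $w=w'$ because $k_{i-1}$ is injective. Otherwise, let $Q$ have color $i$. By (a$_i$), the cubes are neighbors and $|w-w'|\le5\xi_i\ell(Q)$. So $w'\in3Q$, and $w=w'$ because $k_Q$ is injective. Thus $k_i$ is an embedding.
\end{proof}

\section{Quasisymmetric spheres over domains with the slope property}\label{sec:spheres}

We first derive the results of the introduction from the following proposition.

\begin{prop}\label{prop:sufficiency}
Let $n\neq4$. Suppose that $\Omega$ has the slope property, $\S(\Omega,t)$ is homeomorphic to $\mathbb S^n$, $\G\times\R$ is an $n$-manifold, and $P_0\colon\g_a\to\G$ is cell-like. If $\G\times I$ has a quasisymmetric (bi-Lipschitz) embedding in $\R^n$, then $\S(\Omega,\varphi)$ is a quasisymmetric (bi-Lipschitz) sphere for every $\varphi\in\F$.
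\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Since $t$ and $\sqrt t$ belong to $\F$, the necessity follows from Lemma \ref{lem:slope}(1) and Proposition \ref{prop:necessity}. For the sufficiency, note that a double dome over a Jordan domain is a topological sphere, and that condition (3) of Theorem \ref{thm:general} passes to $\G\times I$ by (Q4). Now apply Lemma \ref{lem:CE} and Proposition \ref{prop:sufficiency}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levels}]
Under (a), the cylinders $\g_\e\times I$ are uniformly bi-Lipschitz to a spherical shell, and $\Omega$ has the slope property by Lemma \ref{lem:slope}(2). So Theorem \ref{thm:general} gives (b). Clearly (b) implies (c). Under (c), the slope property holds, so $\g_\e\times\R$ is a manifold for small $\e\geq0$. Proposition \ref{prop:necessity} and Lemma \ref{lem:regular} then give (d).
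\end{proof}

The rest of this section proves Proposition \ref{prop:sufficiency}. Away from the equator $\G_0=\G\times\{0\}$, a double dome is locally a Lipschitz graph. The task is to find one chart around $\G_0$.

Fix $\varphi\in\F$ and an $\eta$-quasisymmetric embedding $f\colon\G\times[-2,2]\to\R^n$. Let $\d\in(0,a)$ be small and put $\psi(t)=\varphi(t)+t/\d$. The map
\[(x,\pm\varphi(d(x)))\mapsto(x,\pm\psi(d(x)))\]
is bi-Lipschitz. Indeed, on each sheet it is a shear by a Lipschitz function, and for points on opposite sheets we use that $\psi\simeq\varphi$ on bounded intervals. It is therefore enough to treat $\S(\Omega,\psi)$.

For $y=(x,s)\in\R^{n+1}$ let $\tau(y)=\psi^{-1}(|s|)$. This function is $\d$-Lipschitz and vanishes exactly when $s=0$. The set
\[M=\{y=(x,s)\colon x\in\overline\Omega,\ |s|<1,\ d(x)=\tau(y)\}\]
is a neighborhood of $\G_0$ in $\S(\Omega,\psi)$.

Up to and including \eqref{eq:far}, all constants, also those in $O(\cdot)$, depend only on $n$, $V$ and $\eta$. Finitely many of them occur, and $\d$ is chosen last, small compared with all of them. In particular, for each such constant $C$,
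\begin{equation}\label{eq:tau}
\tau(y)/2\le\tau(y')\le2\tau(y)\quad\text{if }|y-y'|\le C\tau(y).
\end{equation}

\subsection{A model with finitely many local shapes}
Near the equator, the dome is close to the inner envelope of the balls $B(z,\tau(z))$, $z\in\G\times\R$. We round off their centers and radii.

For $z\in\G\times(\R\setminus\{0\})$ let $m_z$ be the largest power of $2$ not exceeding $\d\tau(z)$. Choose $c_z\in m_z\Z^{n+1}$ nearest to $z$ and $r_z\in m_z\Z$ nearest to $\tau(z)$. Then
\begin{equation}\label{eq:round}
|y-c_z|-r_z=|y-z|-\tau(y)+O(\d\tau(y)+\d|y-z|).
\end{equation}
Define a $1$-Lipschitz function $G$ and two sets by
\begin{gather*}
G(y)=\inf_z\,(|y-c_z|-r_z),\\
T=\{y=(x,s)\colon x\in\Omega,\ 0<|s|<1,\ \tau(y)/2\le d(x)\le2\tau(y)\},\\
U=\{y\in T\colon G(y)=0\}.
\end{gather*}

\begin{lem}\label{lem:slide}
Sliding along the trajectories of the horizontal field $(V,0)$ defines a bi-Lipschitz homeomorphism $\theta\colon M\to U\cup\G_0$ that is the identity on $\G_0$. In particular, $U$ is a LIP $n$-manifold.
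\end{lem}

\begin{proof}
Let $y=(x,s)\in T$. By \eqref{eq:round},
\begin{equation}\label{eq:G}
G(y)=d(x)-\tau(y)+O(\d\tau(y)),
\end{equation}
and only the points $z$ with $|y-z|\le3\tau(y)$ matter in the infimum. They give finitely many pairs $(c_z,r_z)$, so the infimum is attained at some $z=(p,s')$. This point satisfies $|x-p|\le|y-z|\le(1+O(\d))d(x)$. By \eqref{eq:field}, the derivative of $|\cdot-c_z|$ at $y$ along $(V(x),0)$ is at least $\kappa/2$. As for $d$ in Section \ref{sec:levels}, it follows that $G$ increases at a rate of at least $\kappa/2$ along the trajectories in $T$.

By \eqref{eq:G}, each of these trajectories meets $U$ exactly once. It also meets $M$ exactly once. So $\theta$ is a bijection. If $\Phi$ denotes the flow, then $\theta(y)=\Phi_{u(y)}(y)$ with $|u(y)|=O(\d\tau(y))$ for $y\notin\G_0$.

Let $y,y'\in M$ with $\tau(y')\le\tau(y)$. If $|y-y'|\geq\tau(y)/10$, the bound on $u$ gives $|\theta(y)-\theta(y')|\le2|y-y'|$. Otherwise put $y''=\Phi_{u(y)}(y')\in T$. Since $|DV|\lesssim1/d$, Gronwall's inequality gives $|y''-\theta(y)|\le2|y-y'|$. Hence $|G(y'')|\le2|y-y'|$, and so $|y''-\theta(y')|\le4|y-y'|/\kappa$. Thus $\theta$ is Lipschitz. The same argument, with $d(x)-\tau(y)$ in place of $G(y)$, applies to $\theta^{-1}$.
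\end{proof}

For $y\in U$, let $t_y$ be the largest power of $2$ not exceeding $\tau(y)$. Choose $b_y\in t_y\Z^{n+1}$ nearest to $y$, and put $\beta_y(w)=(w-b_y)/t_y$.

\begin{lem}\label{lem:shapes}
Let $A\geq1$, with $A\d$ sufficiently small. As $y=(x,s)$ ranges over the points of $U$ with $|s|\le3/4$, only finitely many different sets $\beta_y(U)\cap\overline B(0,A)$ occur.
\end{lem}

\begin{proof}
Write $t=t_y$ and $B=\overline B(b_y,At)$. By \eqref{eq:tau}, $t/2\le\tau\le4t$ within distance $20t$ of $B$. So on $T\cap B$ the function $G$ equals
\[G_B=\min\{|\cdot-c_z|-r_z\colon\dist(z,B)\le20t\}.\]
For these $z$, the coordinates of $(\beta_y(c_z),r_z/t)$ are bounded and are integer multiples of a fixed power of $2$, which depends only on $\d$. Hence there are finitely many possibilities for $\beta_y(\{G_B=0\})$.

By \eqref{eq:G}, the $t/10$-neighborhood of $U\cap B$ lies in $T$. Fix a finite partition of $\overline B(0,A)$ into sets of diameter less than $1/10$. Then $\beta_y(U\cap B)$ is the intersection of $\beta_y(\{G_B=0\})$ with the union of those members of the partition that meet $\beta_y(U\cap B)$. There are finitely many such unions.
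\end{proof}

\subsection{A topological chart}
Let $Z=\G\times\{0<|s|<1\}$, and define $\pi\colon U\to Z$ by $\pi(x,s)=(P_0(x),s)$. The homeomorphism $(x,s)\mapsto(P_a(x),s)$ of $U$ onto $\g_a\times\{0<|s|<1\}$ turns $\pi$ into $P_0\times\id$. So $\pi$ is cell-like, and $U$ is homeomorphic to two disjoint copies of $N$. By Theorem \ref{thm:CE} there is a homeomorphism $h\colon U\to Z$ with $|h-\pi|\le\tau$. By \eqref{eq:P},
\begin{equation}\label{eq:h}
|h(y)-y|\le(1+2/\kappa)\tau(y).
\end{equation}
We shall apply Proposition \ref{prop:finite} to $g=f\circ h$.

For $z=(p,s)\in\G\times[-1,1]$ put $\rho(z)=|f(p,s+\tau(z))-f(z)|$. If $s\neq0$ and $z'\neq z$, quasisymmetry gives
\begin{equation}\label{eq:rho}
\frac{\rho(z)}{\eta(\tau(z)/|z-z'|)}\le|f(z)-f(z')|\le\eta\Big(\frac{|z-z'|}{\tau(z)}\Big)\rho(z).
\end{equation}
Together with \eqref{eq:tau}, this shows that
\begin{equation}\label{eq:rho2}
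\rho(z')\simeq\rho(z)\quad\text{if }|z-z'|\le C\tau(z),
\end{equation}
with constants depending on $C$ and $\eta$.

By \eqref{eq:h} and \eqref{eq:rho} there is $C_0$, depending only on $\kappa$ and $\eta$, such that
\begin{equation}\label{eq:osc}
|g(y)-g(y')|\le C_0\,\rho(h(y))\quad\text{if }y,y'\in U\text{ and }|y-y'|\le2\tau(y).
\end{equation}
Let $R=3C_0/\xi$, with $\xi$ from Proposition \ref{prop:finite}, and let $\vartheta=1/(100\sqrt n)$. Define a $\vartheta$-Lipschitz function on $\R^n$ by
\[\lambda(w)=\max_{z'\in\G\times[-1,1]}\big(R\rho(z')-\vartheta|w-f(z')|\big)_+.\]
We claim that
\begin{equation}\label{eq:lambda}
R\rho(z)\le\lambda(f(z))\lesssim\rho(z),\qquad z\in Z.
\end{equation}
The first inequality is clear. For the second, choose $A_1$ with $R\eta(1/A_1)\le\vartheta$. By \eqref{eq:rho}, the terms with $|z-z'|\geq A_1\tau(z')$ vanish. The remaining terms are $\lesssim\rho(z)$ by \eqref{eq:rho2}.

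The maximal dyadic cubes $Q$ with $\ell(Q)\le\min_Q\lambda$ cover $\{\lambda>0\}$. By maximality and the Lipschitz bound,
\begin{equation}\label{eq:cubes}
0.9\,\ell(Q)\le\lambda\le3\ell(Q)\quad\text{on }5Q,
\end{equation}
so they form an admissible family. Let $Z_0=\G\times[-\frac12,\frac12]$, and let $\Q$ consist of those maximal cubes that meet $f(Z_0\setminus\G_0)$. For $Q\in\Q$ choose $z_Q\in Z_0\setminus\G_0$ with $f(z_Q)\in Q$. Then $\ell(Q)\simeq\rho(z_Q)$. By \eqref{eq:ball} there is a constant $A_2$ such that
\begin{equation}\label{eq:5Q}
5Q\subset f\big(B(z_Q,A_2\tau(z_Q))\big).
\end{equation}
Since $\tau(x,s)\le\d|s|$, this ball of $\G\times[-2,2]$ lies in $Z$. Hence $5Q\subset g(U)$.

Let $\beta_Q=\beta_y$ for $y=h^{-1}(z_Q)$. By \eqref{eq:h} and \eqref{eq:5Q} there is a constant $A$ such that
\[g^{-1}(5Q)\subset U_Q:=U\cap\beta_Q^{-1}(\overline B(0,A)).\]
We check the hypotheses of Proposition \ref{prop:finite}. If $Q$ and $Q'$ are neighbors, then \eqref{eq:5Q} and \eqref{eq:tau} give $\tau(z_Q)\simeq\tau(z_{Q'})$ and $|z_Q-z_{Q'}|\lesssim\tau(z_Q)$. As the maps $\beta_y$ are dyadic, this leaves finitely many possibilities for $\beta_Q\beta_{Q'}^{-1}$. With Lemma \ref{lem:shapes}, this proves (i). For $y,y'$ as in (ii) we have $|y-y'|\le2\tau(y)$. So \eqref{eq:osc}, \eqref{eq:lambda} and \eqref{eq:cubes} give
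\[|g(y)-g(y')|\le C_0\lambda(g(y))/R\le\xi\ell(Q),\]
which is (ii).

\subsection{A quasisymmetric chart}
Let $k$ be the map given by Proposition \ref{prop:finite}. Define $H\colon Z_0\to U\cup\G_0$ by $H=k\circ f$ off $\G_0$ and $H=\id$ on $\G_0$. If $f(z)\in Q$, then $H(z)\in U_Q$ and $z$ lies in the ball in \eqref{eq:5Q}. Hence there is a constant $C_1$ with
\[|H(z)-z|\le C_1\tau(z),\qquad z\in Z_0.\]
Let $A_3=8C_1$. Since $\tau(z')\le\tau(z)+\d|z-z'|$ and $C_1\d\le1/4$, we obtain
\begin{equation}\label{eq:far}
\tfrac12|z-z'|\le|H(z)-H(z')|\le2|z-z'|\quad\text{if }|z-z'|\geq A_3\tau(z).
\end{equation}
The number $\d$ is now fixed. From here on, constants may depend on everything but the points.

Suppose that $|z-z'|<A_3\tau(z)$, and take $Q,Q'\in\Q$ with $f(z)\in Q$ and $f(z')\in Q'$. By the estimates above,
\begin{gather*}
\ell(Q)\simeq\ell(Q')\simeq\rho(z),\qquad\dist(Q,Q')\lesssim\rho(z),\\
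\tau(z_Q)\simeq\tau(z_{Q'})\simeq\tau(z),\qquad|z_Q-z_{Q'}|\lesssim\tau(z).
\end{gather*}
So $\alpha_Q\alpha_{Q'}^{-1}$ and $\beta_Q\beta_{Q'}^{-1}$ range over finite sets. Consequently, only finitely many different maps
\[\beta_Qk\alpha_Q^{-1}\,|\,\alpha_Q(Q\cup Q')\]
occur. Each is a LIP embedding of a compact set, so they have a common bi-Lipschitz constant. Therefore
\begin{equation}\label{eq:near}
|H(z)-H(z')|\simeq\frac{\tau(z)}{\rho(z)}|f(z)-f(z')|\quad\text{if }|z-z'|<A_3\tau(z).
\end{equation}

By \eqref{eq:far} and \eqref{eq:near}, $H$ is an embedding. Let $|z-z'|\le|z-z''|$. We claim that $|H(z)-H(z')|\lesssim|H(z)-H(z'')|$. If both distances are at least $A_3\tau(z)$, this follows from \eqref{eq:far}. If both are smaller, it follows from \eqref{eq:near} and the quasisymmetry of $f$. In the remaining case, \eqref{eq:near}, \eqref{eq:rho} and \eqref{eq:far} give
\[|H(z)-H(z')|\lesssim\tau(z)\lesssim|z-z''|\lesssim|H(z)-H(z'')|.\]
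The components of $Z_0$ are open in $Z_0$ because $\G\times\R$ is a manifold. So $H$ is LQS by (Q2). If $f$ is bi-Lipschitz, then $\rho\simeq\tau$ and $H$ is bi-Lipschitz.

All double domes over $\Omega$ are homeomorphic, so $\S(\Omega,\psi)$ is a topological $n$-sphere. By invariance of domain, $\theta^{-1}H$ maps $\G\times(-\frac12,\frac12)$ onto an open neighborhood of $\G_0$ in it. On this neighborhood $fH^{-1}\theta$ is an LQS chart, and a LIP chart if $f$ is bi-Lipschitz. Thus $\S(\Omega,\psi)$ is an LQS manifold, respectively a LIP manifold. Theorem \ref{thm:sullivan}(1) and (Q3) complete the proof of Proposition \ref{prop:sufficiency}.\qed

\section{Quasisymmetric domes that are not bi-Lipschitz spheres}\label{sec:example}

In this section we prove Theorem \ref{thm:example}. Let $n\geq3$.

\subsection{An obstruction for cylinders}
The following lemma lets us cancel the factor $I$. Its proof uses a segment of almost maximal stretch, an idea familiar from \cite{BuK}.

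\begin{lem}\label{lem:cancel}
Let $Y$ be a nonempty set and $F$ a finite set in a Euclidean space. Suppose that every nonempty open subset of $Y$ contains a similar copy of $F$. If $Y\times I$ has an $L$-bi-Lipschitz embedding $f$ in $\R^n$, then $F$ has an $L$-bi-Lipschitz embedding in $\R^{n-1}$.
\end{lem}

\begin{proof}
We may assume that $F$ has $q\geq2$ points. Let $\Lambda$ be the supremum of the Lipschitz constants of the curves $f(y,\cdot)$. Given $\e>0$, choose $y_0\in Y$ and $s_1<s_2$ so that $v=(f(y_0,s_2)-f(y_0,s_1))/(s_2-s_1)$ satisfies $\Lambda^2-|v|^2<\e^4$. For all $y$ near $y_0$,
\[\frac1{s_2-s_1}\int_{s_1}^{s_2}|\partial_sf(y,s)-v|^2\,ds\le\Lambda^2-2\Big\langle v,\frac{f(y,s_2)-f(y,s_1)}{s_2-s_1}\Big\rangle+|v|^2<\e^4.\]
Take a copy $F'$ of $F$ that consists of such points and has similarity ratio $r\le\e(s_2-s_1)$. Divide $[s_1,s_2]$ into equal intervals of length between $r/\e$ and $2r/\e$. On one of them, say $J$ with midpoint $s_0$, the mean of $\sum_{y\in F'}|\partial_sf(y,s)-v|^2$ is at most $q\e^4$. Hence
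\[|f(y,s)-f(y,s_0)-(s-s_0)v|\le2\sqrt q\,\e r,\qquad y\in F',\ s\in J.\]
Rescale by $1/r$, translate, and let $\e\to0$ along a suitable sequence. The limit is an $L$-bi-Lipschitz embedding of $F\times\R$ of the form $(y,s)\mapsto h(y)+sv_0$. The lines $\{y\}\times\R$ and $\{y'\}\times\R$ go to parallel lines whose distance is between $|y-y'|/L$ and $L|y-y'|$. So the projection of $h$ to $v_0^\perp$ is the required embedding.
\end{proof}

\subsection{Chord-arc hypersurfaces}
Let $\mathcal S$ be the class of smooth, properly embedded hypersurfaces $X\subset\R^n$ that are homeomorphic to $\Pi=\R^{n-1}\times\{0\}$ and coincide with $\Pi$ outside a compact set. For a smooth hypersurface $X$ with unit normal $\nu$, let $\|X\|_*$ be the supremum, over balls $B$ centered on $X$, of the mean oscillation of $\nu$ on $X\cap B$. We use three results, in which all constants depend only on $n$.

\begin{enumerate}
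\item[(C1)] (Semmes \cite{Se1,Se2}; see also \cite[Lemma 2.2]{HBL}.) Let $X\in\mathcal S$ have $\|X\|_*\le\zeta$ with $\zeta$ small, and let $p\in X$ and $r>0$. Then $\Ha^{n-1}(X\cap B(p,r))\simeq r^{n-1}$. Moreover, for some unit vector $e$, the two caps $\{y\in B(p,r)\colon\pm\langle y-p,e\rangle>C\zeta r\}$ lie in different components of $\R^n\setminus X$.
\item[(C2)] (Huang and Bian \cite[Theorem 1.1, Lemma 4.1]{HB}, building on Bishop \cite{Bi}.) For every $\zeta>0$ and $m\geq1$ there are $X_m\in\mathcal S$ with $\|X_m\|_*\le\zeta$ and a finite set $F_m\subset X_m$ that has no $m$-bi-Lipschitz embedding in $\R^{n-1}$.
\item[(C3)] (Huang, Bian and Li \cite[Theorem 1.2]{HBL}.) There are $\zeta_0>0$ and $\eta$ such that, if $S$ is the nonempty boundary of a smooth domain in $\R^{n+1}$ and $\|S\|_*\le\zeta_0$, then $S$ admits an $\eta$-quasisymmetric homeomorphism onto $\R^n$.
\end{enumerate}

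We shall insert small copies of the surfaces $X_m$ into one another, following the idea of \cite[Theorem 1.3]{HBL}. For $X\in\mathcal S$ put
\begin{align*}
\omega(X)&=\sup_{p\in\R^n,\,r>0}\ \inf_{|e|\le1}\ r^{1-n}\int_{X\cap B(p,r)}|\nu-e|\,d\Ha^{n-1},\\
\Theta(X)&=\inf_{p\in X,\,r>0}r^{1-n}\,\Ha^{n-1}(X\cap B(p,r)).
\end{align*}
By (C1) there is $c_0=c_0(n)>0$ such that $\Theta(X)>c_0$ and $\omega(X)\lesssim\|X\|_*$ whenever $\|X\|_*$ is small. Fix a small $\zeta=\zeta(n)$, and call $X\in\mathcal S$ \emph{good} if $\omega(X)<\zeta$ and $\Theta(X)>c_0$. Then $\Pi$ is good, and we may take all the $X_m$ in (C2) to be good. Directly from the definitions, every good $X$ satisfies
\begin{equation}\label{eq:good}
\|X\|_*\lesssim\zeta,\qquad\|X\times\R\|_*\lesssim\zeta.
\end{equation}

\begin{lem}\label{lem:insert}
Let $X$ be good, let $B$ be a ball centered at $p\in X$, and let $m\geq1$. There is a homeomorphism $\Psi$ of $\R^n$, equal to the identity outside $B$, such that $\Psi(X)$ is good and $\Psi(X)\cap B$ contains a similar copy of $F_m$.
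\end{lem}

\begin{proof}
A diffeomorphism supported in $B$ whose derivative is uniformly close to the identity changes $\omega(X)$ and $\Theta(X)$ arbitrarily little. So we may assume that $X$ is flat in a ball $B(p,4r)\subset B$. Replace this flat piece by the corresponding piece of a similar copy of $X_m$, scaled so that its nonflat part and the copy of $F_m$ lie in $B(p,t)$, where $t<r$. Call the result $X'$.

A ball of radius at most $r$ either misses $B(p,t)$ or lies in $B(p,4r)$. In such a ball, $X'$ coincides with $X$ or with the copy of $X_m$. For larger balls, the integrals defining $\omega$ and $\Theta$ change by $O(t^{n-1})$, and every point of $X'$ is within $t$ of $X$. So $X'$ satisfies both strict inequalities when $t$ is small.

By the generalized Schoenflies theorem \cite{Br}, $X'$ meets $\overline B(p,2t)$ in a topological $(n-1)$-ball, and this ball cuts $\overline B(p,2t)$ into two topological $n$-balls. Map the flat disk onto this $(n-1)$-ball, fixing its boundary, and extend by the identity outside $B(p,2t)$. Coning over the two half-balls gives $\Psi$.
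\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
Start with $X^0=\Pi$ and $Y_0=\{0\}$. Suppose that a good surface $X^{j-1}$ and a finite set $Y_{j-1}\subset X^{j-1}\cap B(0,1)$ are given. Choose $y\in Y_{j-1}$, an integer $m\geq1$, and a ball
\[B_j\subset\big(B(y,1/j)\cap B(0,1)\big)\setminus Y_{j-1}\]
centered on $X^{j-1}$. Lemma \ref{lem:insert} gives a homeomorphism $\Psi_j$ and a good surface $X^j=\Psi_j(X^{j-1})$. Let $Y_j$ be the union of $Y_{j-1}$ and the new copy of $F_m$. We arrange that every pair $(y,m)$, with $y$ in $Y=\bigcup_jY_j$, is used infinitely often. We also take $B_j$ so small that both it and its preimage under $\Psi_{j-1}\cdots\Psi_1$ have diameter at most $2^{-j}$.

Then the maps $\Psi_j\cdots\Psi_1$ and their inverses converge uniformly. The limit $\Psi$ is a homeomorphism of $\R^n$ that is the identity outside $B(0,1)$. Put
\[X=\Psi(\Pi),\qquad\Omega=\Psi\big((-4,4)^{n-1}\times(-4,0)\big).\]
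Then $\Omega$ is a Jordan domain and $Y\subset\G$.

\emph{The cylinder embeds quasisymmetrically.} By \eqref{eq:good}, (C3) and (Q4), every compact subset of $X\times\R$ embeds quasisymmetrically in $\R^n$. The boundary $\G$ agrees with $X$ in $B(0,3)$ and is polyhedral outside $\overline B(0,1)$. So $\G\times\R$ is an LQS manifold, and Remark \ref{rem:local} applies.

\emph{The slope property holds.} Let $x\in\Omega$ with $r=d(x)<1/10$, and let $p\in\G$ be nearest to $x$. If $|p|\geq2$, then near $x$ the function $d$ is the distance to the boundary of the box, and its slope is at least $1/\sqrt n$.

Let $|p|<2$. Apply (C1) to $X^j$ in balls of radius $3r$ whose centers tend to $p$, and let $e$ be a limit of the resulting unit vectors. Then $|\langle q-p,e\rangle|\lesssim\zeta r$ for all $q\in\G\cap B(p,3r)$. For large $j$ the ball $B(x,0.9r)$ misses $X^j$, so it cannot meet both caps. After a change of sign of $e$ if necessary, this gives $\langle x-p,e\rangle\geq0.9r-C\zeta r$. Hence $\langle x-q,e\rangle\geq r/2$ for every $q\in\G$ nearest to $x$. The one-sided derivative of $d$ at $x$ along $e$ is the minimum of $\langle x-q,e\rangle/r$ over these $q$, so it is at least $1/2$.

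By Theorem \ref{thm:main}, $\Omega$ satisfies (c). On the other hand, every nonempty open subset of $Y$ contains a similar copy of every $F_m$. By Lemma \ref{lem:cancel}, $\G\times I$ has no bi-Lipschitz embedding in $\R^n$. So (b) fails by Theorem \ref{thm:main}, and (a) fails by Corollary \ref{cor:levels}.\qed

\end{document}
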